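\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fqstar}{\F_q^{\,*}}
\newcommand{\Fbar}{\overline{\F}_q}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Toric surface codes and an exchange of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toric code of a lattice polygon $P$ consists of the values on
$(\Fqstar)^2$ of the polynomials with exponents in $P$. For large $q$,
Little and Schenck \cite{ls} bounded its minimum distance from below in
terms of the longest Minkowski sums contained in $P$. We give a short proof
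of their theorem by an {\it exchange}: two factors with many zeroes can
always be replaced by three binomials with a larger total number of zeroes.
No intersection theory, mixed volumes or classification of polygons is
needed. A second exchange lowers the threshold on $q$ from quadratic to
linear in the number of interior lattice points of $P$.
\end{abstract}
\maketitle

\section{Introduction}

Toric surface codes go back to J. Hansen \cite{jh}. The construction starts
from a finite field $\F_q$ and a {\it polygon}, by which we always mean the
convex hull of a nonempty finite subset of $\Z^2$. Segments count as
polygons, and a polygon is {\it nontrivial} if it is not a point. We write
$\#(P)$ for the number of lattice points of $P$, and $I(P)$ for the number
in its interior in $\R^2$. Put $T=(\Fqstar)^2$ and
$\Box_{q-1}=[0,q-2]^2$.

\begin{defn}
Suppose that a lattice translate of the polygon $P$ lies in $\Box_{q-1}$.
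The toric code $C_P$ is the $\F_q$-span of the functions $x^ay^b$ on $T$,
for $(a,b)\in P\cap\Z^2$. Its minimum distance $d(C_P)$ is the least number
of points of $T$ at which a nonzero element of $C_P$ does not vanish.
\end{defn}

To bound $d(C_P)$ from below is thus to bound the number of zeroes of a
polynomial with exponents in $P$. An absolutely irreducible factor
contributes roughly $q$ zeroes, and a factorization gives a Minkowski sum
inside $P$. So one expects the longest such sums to control $d(C_P)$.

In \S 2 we prove the fact about Minkowski sums that drives our argument. In
\S 3 we count zeroes for the smallest polygons and reduce the problem to
absolutely irreducible polynomials. In \S 4 these are combined with the
Hasse-Weil bound to prove the main theorem of Little and Schenck
(\cite{ls}, Theorem 1.2).

\begin{thm}\label{mainth}
Let $P\subseteq\Box_{q-1}$ be a nontrivial polygon, and suppose that
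\begin{equation}\label{threshold}
q\ge (4I(P)+3)^2.
\end{equation}
Let $\ell$ be the greatest number of nontrivial polygons whose Minkowski
sum is contained in $P$. Then there are nontrivial polygons
$P_1,\dots,P_\ell$ with $P_1+\cdots+P_\ell\subseteq P$ and
$$d(C_P)\ge\sum_{i=1}^{\ell}d(C_{P_i})-(\ell-1)(q-1)^2.$$
\end{thm}

\noindent
The case $I(P)=0$ is included. In Corollary~\ref{linear} we reach the same
conclusion for $q\ge(2\sqrt{I(P)+3}+7)^2$, which is a weaker hypothesis than
\eqref{threshold} once $I(P)\ge3$.

There are two closely related earlier arguments. The idea of factoring and
applying the Hasse-Weil bound to each factor is due to Little and Schenck.
Their proof compares two reducible curves on a smooth toric surface, using
both sides of the Hasse-Weil bound, intersection numbers, Riemann-Roch and
Scott's inequality. Soprunov and Soprunova \cite{ss} obtained the explicit
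bound $d(C_P)\ge(q-1)^2-\ell(q-1)-2\sqrt q+1$, with a threshold quadratic in
the area of $P$. As we do, they use only the upper Hasse-Weil bound and
compare with $\ell(q-1)$. Their proof rests on the classification of
polygons with $\ell=1$ or $I=0$, a case analysis of polygons with $\ell=2$,
a count of points at infinity, and a mixed volume estimate.

Both arguments add up the error terms of all the factors, and so must
control the sum of their genera. We avoid this step. We maximize the
{\it sum} of the numbers of zeroes over all lists of absolutely irreducible
polynomials whose product has exponents in $P$. Common zeroes play no role
in this sum, so part of a list can be replaced without regard to the rest.
Each member has fewer than $\frac32(q-1)$ zeroes, and any two members with
more than $q-1$ zeroes leave room for three binomials, which do better.
Hence a best list carries at most one positive error term, and this is too
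small to make up for a missing factor. We have not found this exchange, or
the linear threshold, in the literature. The one deep result we quote is
the Hasse-Weil upper bound, on which \cite{ls} and \cite{ss} also depend.

\section{Minkowski sums}

The Minkowski sum of two polygons is
$Q_1+Q_2=\{u+v: u\in Q_1,\ v\in Q_2\}$. Throughout, {\it polynomial} means
Laurent polynomial in $x,y$, so the units are the nonzero scalar multiples
of monomials. The Newton polygon $NP(f)$ of $f\ne0$ is the convex hull of
its exponents. It is nontrivial unless $f$ is a unit, and
$NP(fg)=NP(f)+NP(g)$.

\begin{prop}\label{sums}
Let $Q,Q_1,Q_2$ be polygons and let $n\ge1$.
\begin{enumerate}
\item If $\#(Q)>n^2$, then $Q$ contains a sum of $n$ nontrivial polygons.
\item If $\#(Q_1)\ge4$ and $\#(Q_2)\ge4$, then $Q_1+Q_2$ contains a sum of
three nontrivial polygons.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Two lattice points of $Q$ are congruent modulo $n$. The segment joining
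them is a sum of $n$ lattice segments.

(2) Take a set $A$ of four lattice points of $Q_1$, and four lattice points
$b_1,\dots,b_4$ of $Q_2$. If no two of the sets $A+b_i$ share more than one
point, their union has at least $4+3+2+1=10$ points, and (1) applies with
$n=3$. Otherwise there are $v=b_i-b_j\ne0$ and distinct $a,a'\in A$ with
$a+v,\,a'+v\in A$. Then $Q_1$ contains $[a,a']+[0,v]$ by convexity, and
$Q_2$ is a third summand.
\end{proof}

Part (1) is a well-known pigeonhole argument (\cite{rab}, \cite{ss}). Part
(2) also follows from the classification in \S 1 of \cite{ss}, where it is
the reason that a longest sum has at most one summand with an interior
lattice point.

\begin{exm}\label{triangle}
The triangle $Q=\conv\{(0,0),(1,2),(2,1)\}$ has four lattice points. The sum
$Q+Q$ has ten, and contains the segment from $(0,0)$ to $(3,3)$. So a polygon
with room for two cubics $a+bxy+cx^2y+dxy^2$ also has room for three
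binomials $xy-\alpha$.
\end{exm}

\section{First results}

Let $Z(f)$ be the number of zeroes of $f$ in $T$. Let $N(Q)$ be the maximum
of $Z(f)$ over the nonzero polynomials $f$ over $\F_q$ with
$NP(f)\subseteq Q$. A nonzero polynomial with exponents in $\Box_{q-1}$
cannot vanish on all of $T$, so
\begin{equation}\label{distance}
d(C_Q)=(q-1)^2-N(Q)
\end{equation}
whenever $C_Q$ is defined.

An affine automorphism of $\Z^2$, applied to the exponents of $f$, amounts
to an invertible monomial substitution followed by multiplication by a
monomial. We call this a {\it change of coordinates}. It preserves $Z(f)$
and absolute irreducibility.

\begin{prop}\label{small}
The following hold over $\F_q$.
\begin{enumerate}
\item Every nontrivial polygon contains the Newton polygon of an absolutely
irreducible binomial with exactly $q-1$ zeroes in $T$.
\item If $h$ is absolutely irreducible and $Z(h)>q-1$, then $NP(h)$ is
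two-dimensional and has at least four lattice points.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The polygon contains a primitive lattice segment. Change coordinates so
that this segment joins $(0,0)$ to $(1,0)$, and take $x-1$.

(2) If $NP(h)$ is a segment, then in suitable coordinates $h$ is a polynomial
in $x$ alone, and by absolute irreducibility we may take $h=a+bx$. If
$NP(h)$ is a triangle with only three lattice points, it has area $\frac12$,
so in suitable coordinates $h=a+bx+cy$. In both cases $b\ne0$, so each
$y\in\Fqstar$ gives at most one zero.
\end{proof}

The absolutely irreducible factors of a polynomial over $\F_q$ need not be
defined over $\F_q$. We get around this by the usual device of Galois
descent, subtracting a conjugate.

\begin{prop}\label{descent}
For every nontrivial polygon $P$ there are absolutely irreducible
polynomials $f_1,\dots,f_m$ over $\F_q$ with $\sum NP(f_i)\subseteq P$ and
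$N(P)\le\sum Z(f_i)$.
\end{prop}

\begin{proof}
Order exponents lexicographically. Among the nonzero polynomials $f$ over
$\Fbar$ with $NP(f)\subseteq P$ and $Z(f)\ge N(P)$, choose a monic one with
the least leading exponent. Since $N(P)>0$, it is not a unit. Write
$f=f_1\cdots f_m$ with the $f_i$ monic and irreducible over $\Fbar$. We need
only show that each $f_i$ has coefficients in $\F_q$.

Let $f_i^\sigma$ be obtained by raising the coefficients of $f_i$ to the
$q$th power, and suppose that $h=f_i-f_i^\sigma$ is nonzero. Then
$NP(h)\subseteq NP(f_i)$, and $h$ has a smaller leading exponent than $f_i$.
For $t\in T$ we have $h(t)=f_i(t)-f_i(t)^q$, so $h$ vanishes at every zero of
$f_i$ in $T$. Thus $hf/f_i$ contradicts the choice of $f$.
\end{proof}

\section{Main theorem}

We use the Hasse-Weil bound in the form proved by Aubry and Perret
\cite{ap}: a reduced, absolutely irreducible projective curve over $\F_q$ of
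arithmetic genus $g$, singular or not, has at most $q+1+2g\sqrt q$ rational
points. Its translation into Newton polygons is standard (see \cite{f},
p.~91, for the genus, and \cite{ls}, \cite{ss}). For completeness we derive
it from Pick's theorem.

\begin{prop}\label{weil}
If $h$ is an absolutely irreducible polynomial over $\F_q$ and $Q=NP(h)$,
then $Z(h)\le q+1+2I(Q)\sqrt q$.
\end{prop}

\begin{proof}
By Proposition~\ref{small}(2) we may assume that $Q$ is two-dimensional. It
is then a union of lattice triangles of area $\frac12$. Hence the monomials
with exponents in $Q$ embed the torus in a projective space, and each lattice
point of $nQ$ is a sum of $n$ lattice points of $Q$. Let $Y$ be the closure of
the image of the curve $h=0$. It is absolutely irreducible and defined over
$\F_q$, and $Z(h)\le|Y(\F_q)|$.

The forms of degree $n$ pull back onto the space of polynomials with
exponents in $nQ$. A form vanishes on $Y$ exactly when its pullback is a
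multiple $hf$ of $h$. Moreover $Q+NP(f)\subseteq nQ$ if and only if
$NP(f)\subseteq(n-1)Q$, as one sees by comparing maxima of linear functions.
So the Hilbert function of $Y$ is $\#(nQ)-\#((n-1)Q)$. If $Q$ has area $v$ and
$b$ boundary lattice points, Pick's theorem gives
$\#(nQ)=vn^2+\frac12bn+1$ and $I(Q)=v-\frac12b+1$. The Hilbert function is
therefore $2vn+1-I(Q)$, and $Y$ has arithmetic genus $I(Q)$.
\end{proof}

Now fix $P$ and $\ell$ as in Theorem~\ref{mainth}, for the moment without
assuming \eqref{threshold}. Call a list $f_1,\dots,f_m$ of absolutely
irreducible polynomials over $\F_q$ {\it admissible} if
$\sum NP(f_i)\subseteq P$. Repetitions are allowed, and necessarily
$m\le\ell$. An admissible list is {\it optimal} if $\sum Z(f_i)$ is as large
as possible among all admissible lists.

\begin{prop}\label{exchange}
Let $f_1,\dots,f_m$ be an optimal list, and suppose that
$Z(f_i)<\frac32(q-1)$ for all $i$. Then $m=\ell$, and the polygons
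$P_i=NP(f_i)$ satisfy the conclusion of Theorem~\ref{mainth}.
\end{prop}

\begin{proof}
Suppose that two members $f_i,f_j$ each have more than $q-1$ zeroes. By
Propositions~\ref{small}(2) and~\ref{sums}(2), $P_i+P_j$ contains a sum of
three nontrivial polygons. Replace $f_i,f_j$ by the three binomials that
Proposition~\ref{small}(1) provides. The new list is admissible, and
$3(q-1)>Z(f_i)+Z(f_j)$, contrary to optimality.

So at most one member has more than $q-1$ zeroes. On the other hand,
Proposition~\ref{small}(1) gives an admissible list of $\ell$ binomials with
$q-1$ zeroes each. Therefore
$$\ell(q-1)\le\sum_{i=1}^m Z(f_i)<\Big(m+\frac12\Big)(q-1),$$
which forces $m=\ell$. By Proposition~\ref{descent} and optimality,
$$N(P)\le\sum_{i=1}^\ell Z(f_i)\le\sum_{i=1}^\ell N(P_i).$$
Each $P_i$ has a lattice translate in $P$, so \eqref{distance} turns this
into the required inequality.
\end{proof}

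\begin{proof}[Proof of Theorem~\ref{mainth}]
Take an optimal list $f_1,\dots,f_m$. A lattice translate of $NP(f_i)$ lies
in $P$, so $I(NP(f_i))\le I(P)\le\frac14(\sqrt q-3)$. Since $\sqrt q\ge3$,
Proposition~\ref{weil} gives
\begin{equation}\label{threehalves}
Z(f_i)\le q+1+\tfrac12(q-3\sqrt q)<\tfrac32(q-1).
\end{equation}
Now apply Proposition~\ref{exchange}.
\end{proof}

This completes the proof of the theorem. The threshold can be lowered by
observing that a single factor with a large Newton polygon may also be
exchanged for binomials.

\begin{cor}\label{linear}
Theorem~\ref{mainth} remains true with \eqref{threshold} replaced by
$$q\ge\big(2\sqrt{I(P)+3}+7\big)^2.$$
\end{cor}

\begin{proof}
Let $h$ belong to an optimal list and put $Q=NP(h)$. By
Proposition~\ref{exchange} it suffices to show that $Z(h)<\frac32(q-1)$. By
Proposition~\ref{small}(2) we may assume that $Q$ is two-dimensional, so
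$I(Q)+3\le\#(Q)$. If $\#(Q)\le4$, then $I(Q)\le1\le\frac14(\sqrt q-3)$, and
\eqref{threehalves} holds for $h$.

Otherwise $n^2<\#(Q)\le(n+1)^2$ for some $n\ge2$. Put $r=\sqrt{I(Q)+3}$. Then
$r\le n+1$, so
$$I(Q)=r^2-3\le(n-1)r+2n-1\le(n-1)(r+3).$$
The hypothesis gives $2(r+3)\le\sqrt q-1$, and Proposition~\ref{weil} yields
$$Z(h)\le q+1+(n-1)(q-\sqrt q)<n(q-1).$$
But by Propositions~\ref{sums}(1) and~\ref{small}(1), we can replace $h$ by
$n$ binomials with $q-1$ zeroes each and keep the list admissible. This
contradicts optimality, so this case does not occur.
\end{proof}

\begin{exm}
Let $P=\conv\{(0,0),(10,20),(20,10)\}$, the tenth dilate of the triangle in
Example~\ref{triangle}. It has area $150$ and $30$ boundary lattice points,
so $I(P)=136$. Condition \eqref{threshold} reads $q\ge299209$, while
Corollary~\ref{linear} applies to every $q\ge936$.
\end{exm}

\end{document}
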